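# A short proof that two-ended static ALH manifolds are doubles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravel proved that a complete, analytic, static, asymptotically locally hyperbolic metric on $\mathbb R\times\Sigma$, where $\Sigma$ is a closed surface of genus at least two, is the double of a static black hole. We give a short proof that uses no minimal surface theory. The horizon is found by the second variation of a shortest curve and an elementary separation argument. The proof works in every dimension $n\ge 3$ and for every closed connected cross-section.

## 1. Introduction

A *static potential* on a connected Riemannian manifold $(M^n,g)$ is a smooth function $f\not\equiv0$ with

$$\nabla^2f-(\Delta f)\,g-f\operatorname{Ric}=0. \tag{1}$$

No sign or growth condition is imposed on $f$. As in [Gr], a *static black hole* is a manifold with boundary, together with a static potential that vanishes on the boundary.

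An end is *asymptotically locally hyperbolic* (ALH) if it has a chart in which $g-\hat g$ and its first two $\hat g$-covariant derivatives are $O(r^{-q})$ for some $q>0$. Here

$$\hat g=\frac{dr^2}{r^2+k}+r^2b,\qquad k\in\{0,\pm1\},$$

and $b$ is a metric on a closed manifold with $\operatorname{Ric}_b=k(n-2)b$. The definition in [Gr] also includes a Hölder bound and an integrability condition, which we do not need.

**Theorem.** *Let $n\geq3$, let $N$ be a closed connected $(n-1)$-manifold, and let $g$ be a complete analytic metric on $M=\mathbb R\times N$ whose two ends are ALH. Let $f$ be a static potential. Then:*

1. *A compact connected component $S$ of $\{f=0\}$ divides $M$ into two manifolds $M_\pm$ with boundary $S$, each containing one end.*
2. *There is an isometric involution of $M$ that fixes $S$ pointwise, exchanges $M_+$ and $M_-$, and sends $f$ to $-f$.*

*Thus $(M,g)$ is the double of the ALH static black hole $(M_+,g,f)$.*

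### Previous work

When $N$ is an orientable surface of genus at least two, this is Gravel's doubling theorem [Gr, Theorem 1.3]. Hers is the only earlier proof I know of, and it has two halves.

The first half finds the horizon. It takes a least-area surface in an isotopy class, using the theorem of Meeks, Simon and Yau [MSY]. If $f$ does not vanish on this surface, a stability and foliation argument from Huang and Jang [HJ] gives a local splitting. A rigidity result of Ambrozio [A] and analytic continuation then contradict the asymptotics. A streamlined treatment of such splittings is given in [CFMR], but it also starts from an area minimizer.

The second half shows that the two sides are isometric. It uses Chruściel's analyticity theorem at horizons [C], a Taylor series computation, and an extension theorem of Kotschwar and Wang [KW].

### What is new

Lemmas 1 and 2 replace the whole first half. They minimize the length of a curve instead of the area of a surface, so no existence, regularity or rigidity theory for minimal surfaces is needed. This also removes the restrictions on dimension and genus.

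Lemma 1 is Frankel's second variation argument [F], run in the optical metric $f^{-2}g$. The use of this metric in black hole topology goes back to Galloway [Ga]. Related theorems on connectedness of infinity are due to Chruściel and Simon [CS] and to Borghini and Fogagnolo [BF]. Those theorems assume a potential that is positive in the interior and has controlled asymptotics. Here $f$ might a priori change sign arbitrarily far out. Lemma 2 finds a compact horizon without any information about $f$ at infinity.

For the second half we keep Gravel's strategy of Taylor expansion followed by analytic continuation. We write the equations in a divergence form that reduces the induction to a few lines. We also compare the given solution directly with its mirror image, so [C] is not needed.

Section 6, which is not needed for the Theorem, shows in addition that $S$ is the entire zero set of $f$ and that $f$ is unique up to scale.

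### Tools

Besides basic Riemannian geometry and the analyticity of solutions of linear elliptic equations with analytic coefficients, the proof uses two textbook facts.

* **Separation.** A connected, properly embedded hypersurface without boundary in a simply connected manifold has exactly two complementary components, its *sides*. It is the boundary of each.
* **Myers' extension theorem** ([My]; see [KN, Chapter VI, §6]). An isometry between connected open subsets of complete, simply connected, analytic Riemannian manifolds extends to a global isometry.

## 2. Setup

We first recall the standard consequences of (1). Let $R$ be the scalar curvature. The trace of (1) gives $\Delta f=-Rf/(n-1)$, so $f$ satisfies a linear homogeneous second-order ODE along every geodesic. The set where $f$ and $df$ both vanish is therefore open and closed, hence empty. So
$$Z=\{f=0\}$$
is a properly embedded hypersurface, possibly empty. We call the components of $\{f\ne0\}$ *nodal domains*.

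The divergence of (1) gives $f\,dR=0$. Hence $R$ is constant, and the asymptotics force $R=-n(n-1)$. Thus

$$\Delta f=nf,\qquad \nabla^2f=f(\operatorname{Ric}+ng). \tag{2}$$

In particular, $f$ and $Z$ are analytic.

In either end, the mean curvature of $\{r=\rho\}$ tends uniformly to $n-1$ as $\rho\to\infty$. Fix a large $\rho$, let $E_\pm$ be the connected open sets $\{r>\rho\}$ in the two ends, and put
$$\Sigma_\pm=\partial E_\pm,\qquad \Omega=M\setminus(E_-\cup E_+).$$
Then $\Omega$ is compact. Its boundary $\Sigma_-\sqcup\Sigma_+$ has mean curvature $H=\operatorname{div}_{\Sigma_\pm}\nu>0$, where $\nu$ is the outward unit normal.

## 3. The zero set separates the ends

**Lemma 1.** *No nodal domain meets both $E_-$ and $E_+$.*

*Proof.* Suppose that a nodal domain $U$ meets both. We may assume $f>0$ on $U$. Put $u=1/f$, and minimize
$$L(\gamma)=\int_\gamma u\,ds$$
over paths in $U$ from $\Sigma_-$ to $\Sigma_+$. Here $s$ is $g$-arclength.

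*A minimizer exists.* Every competitor contains a subpath from $\Sigma_-$ to $\Sigma_+$ inside $\Omega$, so we can take a minimizing sequence in $\Omega$. Let $d=\operatorname{dist}(\Sigma_-,\Sigma_+)>0$, and let $C>0$ bound $|\nabla f|$ on $\Omega$. A competitor in $\Omega$ through a point where $f=\varepsilon$ satisfies
$$L\ \ge\ \int_0^{d/2}\frac{ds}{\varepsilon+Cs},$$
and the right side tends to infinity as $\varepsilon\to0$. So the minimizing sequence stays in a compact subset of $U$.

By Arzelà–Ascoli there is a minimizer $\gamma:[0,\ell]\to U\cap\Omega$. It is a geodesic of $u^2g$, which we parametrize by $g$-arclength. By the first variation formula, its unit tangent $T$ satisfies

$$\nabla_T(uT)=\nabla u,\qquad T(0)=-\nu,\qquad T(\ell)=\nu. \tag{3}$$

*The minimizer is unstable.* Let $e$ be a unit normal field along $\gamma$ that is parallel in the normal bundle. By (3),
$$\nabla_Te=-\frac{e(u)}{u}\,T.$$
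Choose a variation of $\gamma$ with velocity $e$ and with endpoints on $\Sigma_\pm$. Let $a$ be its acceleration field and $v$ the speed of the varied curves. Dots denote derivatives in the variation parameter at zero, and $K$ denotes sectional curvature. Since $\nabla_Te$ is tangent to $\gamma$, the usual formulas give
$$\dot v=-\frac{e(u)}u,\qquad \ddot v=\langle\nabla_Ta,T\rangle-K(e,T).$$
Also $\dot u=e(u)$ and $\ddot u=\nabla^2u(e,e)+\langle\nabla u,a\rangle$.

In $\ddot L=\int(\ddot u+2\dot u\dot v+u\ddot v)\,ds$, the terms containing $a$ add up to $\frac{d}{ds}\langle a,uT\rangle$, by (3). Therefore

$$
\begin{aligned}
\ddot L&=\big[u\langle a,T\rangle\big]_0^\ell+\int_0^\ell\Big(\nabla^2u(e,e)-\frac{2e(u)^2}{u}-uK(e,T)\Big)ds\\
&=\Big[\frac{\langle a,T\rangle}{f}\Big]_0^\ell-\int_0^\ell\frac{\nabla^2f(e,e)+fK(e,T)}{f^2}\,ds .
\end{aligned}
$$

Sum over an orthonormal family $e_1,\dots,e_{n-1}$ of such fields. The numerators in the last integral add up to
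$$\Delta f-\nabla^2f(T,T)+f\operatorname{Ric}(T,T),$$
which vanishes by (1). At each endpoint, $\sum_i\langle a_i,\nu\rangle=-H$. Hence
$$\sum_i\ddot L_i=-\frac Hf\big(\gamma(0)\big)-\frac Hf\big(\gamma(\ell)\big)<0.$$
This contradicts the minimality of $\gamma$. ∎

## 4. Finding the horizon

Let $\pi:\widetilde M\to M$ be the universal covering and $\Gamma$ its deck group. We keep the names $g$ and $f$ for the lifts, and write $\widetilde Z$ and $\widetilde E_\pm$ for the full preimages of $Z$ and $E_\pm$.

Each $E_\pm$ is connected and contains a slice $\{\text{const}\}\times N$. So its fundamental group surjects onto $\pi_1(M)$, and $\widetilde E_\pm$ is connected. This is the only use of the product topology in the proof of the Theorem.

**Lemma 2.** *There is a $\Gamma$-invariant component $P$ of $\widetilde Z$ that has $\widetilde E_-$ on one side and $\widetilde E_+$ on the other.*

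*Proof.* Let $D$ be the union of the nodal domains in $\widetilde M$ that meet $\widetilde E_-$, and let $W=\overline D$. The set $W$ is $\Gamma$-invariant and has the following properties.

* It contains the open set $\widetilde E_-$, because $\widetilde Z$ is nowhere dense.
* It is connected, being the closure of the connected set $D\cup\widetilde E_-$.
* It misses the open set $\widetilde E_+$. Indeed, nodal domains in $\widetilde M$ project into nodal domains in $M$, so $D$ misses $\widetilde E_+$ by Lemma 1.
* It is a smooth domain whose boundary is a union of components of $\widetilde Z$. Indeed, near any of its points $\widetilde Z$ cuts a small ball into two halves, and each half is contained in $D$ or disjoint from $D$.

Let $V$ be the component of $\widetilde M\setminus W$ that contains $\widetilde E_+$. It is $\Gamma$-invariant, because $W$ and $\widetilde E_+$ are. Its boundary is a nonempty union of components of $\partial W$. Let $P$ be one of them.

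The connected sets $V$ and $\operatorname{int}W$ lie on opposite sides of $P$, so their closures meet only in $P$. Hence $\partial V=\overline V\cap W=P$. It follows that $P$ is $\Gamma$-invariant, and it separates $\widetilde E_+\subset V$ from $\widetilde E_-\subset\operatorname{int}W$. ∎

## 5. The reflection

**Lemma 3.** *For every component $Q$ of $\widetilde Z$, there is a unique isometry $\sigma_Q$ of $\widetilde M$ that fixes $Q$ pointwise and satisfies $f\circ\sigma_Q=-f$. It is an involution and exchanges the sides of $Q$.*

*Proof.* Near a point of $Q$, take Gaussian coordinates $(t,x)$, so that $Q=\{t=0\}$ and $g=dt^2+h(t)$. These coordinates are analytic. Let a prime denote $\partial_t$, and put
$$A=\tfrac12h^{-1}h',\qquad J=\sqrt{\det h},\qquad\text{so that}\quad J'=(\operatorname{tr}A)J.$$
We view tangential symmetric tensors as endomorphisms. The Gauss and Riccati equations give
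$$\operatorname{Ric}^{\top}=\operatorname{Ric}_h-A'-(\operatorname{tr}A)A.$$
Also $(\nabla^2f)^{\top}=\nabla_h^2f+f'A$ and $\Delta f=f''+(\operatorname{tr}A)f'+\Delta_hf$. Hence (2) implies

$$
\begin{aligned}
(Jf')'&=J\,(nf-\Delta_hf),\\
(JfA)'&=J\,\big(f\operatorname{Ric}_h+nf\operatorname{Id}-\nabla_h^2f\big).
\end{aligned}\tag{4}
$$

The right sides of (4) contain no $t$-derivatives.

The mirror image $\bar h(t)=h(-t)$, $\bar f(t)=-f(-t)$ also solves (4). At $t=0$ we have
$$\bar h=h,\qquad \bar f=f=0,\qquad \bar f'=f'\ne0.$$
Say that a quantity *agrees mod $t^m$* if its values for the two solutions differ by $t^m$ times a smooth function or tensor. This relation is preserved by $x$-derivatives and by composition with smooth functions. We claim that $h$ and $f$ agree mod $t^m$ for every $m\ge1$.

The claim holds for $m=1$. If it holds for $m$, then the right sides of (4) agree mod $t^m$. Integrating from $t=0$ shows that $Jf'$ and $JfA$ agree mod $t^{m+1}$. We use these two facts in turn.

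* Dividing $Jf'$ by $J$ shows that $f'$ agrees mod $t^m$. So $f$ agrees mod $t^{m+1}$.
* Now both $Jf/t$ and $(Jf/t)A$ agree mod $t^m$. Since $Jf/t$ is smooth and nonzero at $t=0$, the tensor $A$ agrees mod $t^m$. As $h'=2hA$, the metric $h$ agrees mod $t^{m+1}$.

This proves the claim. By analyticity, $\bar h=h$ and $\bar f=f$. Thus $(t,x)\mapsto(-t,x)$ is a local isometry that sends $f$ to $-f$.

By Myers' theorem it extends to an isometry $\sigma_Q$ of $\widetilde M$. This map is analytic, since it is linear in normal coordinates. So the identities $\sigma_Q|_Q=\mathrm{id}$ and $f\circ\sigma_Q=-f$ extend to the connected manifolds $Q$ and $\widetilde M$ respectively.

At a point of $Q$, these identities force $d\sigma_Q$ to fix $TQ$ and to reverse the normal vector $\nabla f$. An isometry is determined by its value and differential at one point. So $\sigma_Q$ is unique and $\sigma_Q^2=\mathrm{id}$. It exchanges the sides of $Q$ because it reverses the normal. ∎

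**Proof of the Theorem.** Take $P$ from Lemma 2, and put $S=\pi(P)$. Since $P$ is a $\Gamma$-invariant component of $\widetilde Z$, its image $S$ is a component of $Z$. It misses $E_\pm$, so it is a closed subset of $\Omega$ and is compact.

Each side of $P$ contains one of the invariant sets $\widetilde E_\pm$, so each side is $\Gamma$-invariant. The closures of the two sides therefore project to manifolds $M_\pm\supset E_\pm$ with
$$M=M_-\cup M_+,\qquad M_-\cap M_+=\partial M_\pm=S.$$
This proves the first assertion.

For $\alpha\in\Gamma$, the isometry $\alpha\sigma_P\alpha^{-1}$ fixes $P$ pointwise and sends $f$ to $-f$. By the uniqueness in Lemma 3, it equals $\sigma_P$. So $\sigma_P$ descends to an isometric involution of $M$. This involution fixes $S$ pointwise, exchanges $M_\pm$, and sends $f$ to $-f$. ∎

## 6. Complements

The definition of a static black hole used above does not require $f>0$ in the interior. Part (a) below shows that this holds anyway, up to the sign of $f$. Part (c) recovers the isotopy class of the horizon, which the proof in [Gr] also provides.

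**Proposition.** *In the setting of the Theorem:*

* *(a) The zero set of $f$ is exactly $S$.*
* *(b) The static potential is unique up to a constant factor.*
* *(c) If $N$ is an orientable surface of positive genus, then $S$ is isotopic to $\{0\}\times N$.*

*Proof.* Let $V_\pm$ be the side of $P$ containing $\widetilde E_\pm$.

(a) Suppose that $\widetilde Z$ has a component $Q\neq P$. After applying $\sigma_P$ if necessary, we may assume $Q\subset V_+$. Since $S$ is compact and $Z\setminus S$ is closed, the distance $\delta=\operatorname{dist}(P,Q)$ is positive.

Put $\phi=\sigma_Q\sigma_P$, and let $x\in V_+$. The connected set $\overline{V_-}$ contains $P$ and $\sigma_Px$, and it misses $Q$. So $Q$ separates $\phi x$ from $\overline{V_-}$, and in particular $\phi x\in V_+$. Also, $P$ separates $\sigma_Px$ from $Q$. Therefore
$$\operatorname{dist}(\phi x,P)\ \ge\ \operatorname{dist}(\phi x,Q)\ =\ \operatorname{dist}(\sigma_Px,Q)\ \ge\ \operatorname{dist}(x,P)+\delta .$$
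Since $P=\pi^{-1}(S)$, iteration shows that $\pi(\phi^jx)$ leaves every compact subset of $M$ as $j\to\infty$.

The function $|\operatorname{Ric}+(n-1)g|$ tends to zero at infinity in $M$, and its lift is $\phi$-invariant. So it vanishes on $V_+$, and by reflection it vanishes everywhere. Then (2) reads $\nabla^2f=fg$. Along a shortest geodesic from $P$ to a given point of $Q$, this gives $f=c\sinh s$ with $c\neq0$. That contradicts $f|_Q=0$.

(b) The set $\Omega$ was chosen independently of $f$. By (a), every static potential has its zero set in $\Omega$. So evaluation at a point of $E_+$ is injective on the vector space of solutions of (1).

(c) Here $\widetilde M$ is contractible. Folding by $\sigma_P$ retracts $\widetilde M$ onto each $\overline{V_\pm}$, so these sets are contractible too. The Mayer–Vietoris sequence gives $H_1(P;\mathbb Z)=0$, so the surface $P$ is simply connected. Hence $\pi_1(S)\to\pi_1(M)$ is an isomorphism. Finally, a closed, connected, two-sided, $\pi_1$-injective surface of positive genus embedded in $\mathbb R\times N$ is isotopic to a slice [W, §3]. ∎

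## References

[A] L. Ambrozio, *On static three-manifolds with positive scalar curvature*, J. Differential Geom. 107 (2017).

[BF] S. Borghini and M. Fogagnolo, *Comparison geometry for substatic manifolds and a weighted Isoperimetric Inequality*, arXiv:2307.14618.

[C] P. T. Chruściel, *On analyticity of static vacuum metrics at non-degenerate horizons*, Acta Phys. Polon. B 36 (2005); arXiv:gr-qc/0402087.

[CS] P. T. Chruściel and W. Simon, *Towards the classification of static vacuum spacetimes with negative cosmological constant*, J. Math. Phys. 42 (2001); arXiv:gr-qc/0004032.

[CFMR] G. Colombo, A. Freitas, L. Mari and M. Rigoli, *Some splitting and rigidity results for sub-static spaces*, arXiv:2412.05238.

[F] T. Frankel, *On the fundamental group of a compact minimal submanifold*, Ann. of Math. 83 (1966), 68–73.

[Ga] G. J. Galloway, *On the topology of black holes*, Comm. Math. Phys. 151 (1993), 53–66.

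[Gr] K. Gravel, *Uniqueness Results for Static Asymptotically Locally Hyperbolic (ALH) Manifolds*, arXiv:2611.31474.

[HJ] L.-H. Huang and H. C. Jang, *Scalar curvature deformation and mass rigidity for ALH manifolds with boundary*, Trans. Amer. Math. Soc. 375 (2022).

[KN] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.

[KW] B. Kotschwar and L. Wang, *Isometries of asymptotically conical shrinking Ricci solitons*, arXiv:1901.00044.

[MSY] W. Meeks, L. Simon and S.-T. Yau, *Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature*, Ann. of Math. 116 (1982), 621–659.

[My] S. B. Myers, *Riemannian manifolds in the large*, Duke Math. J. 1 (1935), 39–49.

[W] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968), 56–88.
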